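# The exact asymptotic law of the Wald statistic at a singular null point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact growth rate and the limit law of the Wald statistic at every null point of a polynomial system whose Jacobian has full generic rank. The result extends to smooth restrictions and to estimators with mixed convergence rates. It gives a necessary and sufficient algebraic condition for the statistic to converge. The rank condition of Dufour, Renault and Zinde-Walsh, which was stated to be necessary and sufficient, is only sufficient, and we determine exactly for which degrees and numbers of restrictions it is necessary. For $q\ge2$ restrictions of degree at most $m$, with $m\ge2$, and a $\sqrt T$-consistent estimator, the fastest possible growth under the null is exactly $T^{q(m-1)-1}$. We also treat drifting null parameters.

## 1. Previous results and what is new

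Consider testing $g(\theta)=0$, where $g=(g_1,\dots,g_q)'$ has Jacobian $G$ and $\theta\in\mathbb R^p$. Suppose that $\lambda_T(\hat\theta_T-\bar\theta)$ converges in law, that $\hat V_T\to_p V$, and that $g(\bar\theta)=0$. The Wald statistic is

$$W_T=\lambda_T^2\,g(\hat\theta_T)'\big[G(\hat\theta_T)\hat V_TG(\hat\theta_T)'\big]^{-1}g(\hat\theta_T).$$

When $G(\bar\theta)$ is rank deficient, the usual chi-square limit can fail. Special cases were treated by Glonek [4] and by Gaffke and coauthors [5, 6]. For one restriction, Drton and Xiao [7] and Pillai and Meng [8] identified the limit laws for important classes of polynomials.

The most general result for several restrictions is due to Dufour, Renault and Zinde-Walsh [1, Theorem 4.1]. Let $g$ be polynomial, with $G$ of generic rank $q$. Their *CLDR condition* asks for a nonsingular constant matrix $S$ and exponents $a_i$ such that $\operatorname{diag}(\lambda^{a_i})SG(\bar\theta+y/\lambda)$ tends to a polynomial matrix of rank $q$ as $\lambda\to\infty$. Their theorem states:

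* **(a)** if CLDR holds, $W_T$ converges to an explicit law;
* **(b)** otherwise, $W_T\to\infty$.

Their later note [2] states that the divergence in (b) is at least of order $T$ when $\lambda_T=\sqrt T$. The journal version [3] of [1] is cited for the same dichotomy as recently as [9]. I have not consulted the text of [3], so theorem numbers refer to [1].

**Statement (b) is false.** Take $\bar\theta=0$ and

$$g(x,y,z)=(x^2,\;xy,\;y^2+z^3)'.\tag{1}$$

The lowest-degree part of any nonzero linear combination of the $g_i$ involves only $x$ and $y$, so CLDR fails. But $G$ is invertible almost everywhere, and $G^{-1}g=(x/2,\,y/2,\,z/3)'$. For a standard Gaussian limit $Z$ and $V=I$,

$$W_T\Rightarrow \tfrac14Z_1^2+\tfrac14Z_2^2+\tfrac19Z_3^2 .$$

The argument in [1] writes $W_T$ as a ratio whose denominator tends to zero. It overlooks that the numerator can vanish at the same rate.

This paper proves the following.

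1. The exact rate and the limit law at **every** null point, including the divergent ones, under weaker assumptions than those of [1] (Theorem 1).
2. An algebraic formula for the rate, and the correct necessary and sufficient condition for convergence (Theorem 2).
3. The exact range in which statement (b) is true (Theorem 3).
4. The sharp worst-case rate of divergence (Theorem 4).
5. The exact order of $W_T$ along arbitrary drifting null sequences, and a test that is valid along all of them (Theorem 5).

## 2. Setting and results

Translate so that $\bar\theta=0$. Let $g$ be $C^\infty$ near $0$, with $g(0)=0$. Fix positive integers $w_1,\dots,w_p$, let $\lambda=\lambda_T\to\infty$, and put $D=\operatorname{diag}(\lambda^{w_j})$. For a positive definite random matrix $\hat\Sigma_T$, set

$$W_T=g(\hat\theta_T)'\big[G(\hat\theta_T)\hat\Sigma_TG(\hat\theta_T)'\big]^{-1}g(\hat\theta_T).$$

Define two differential forms, where a wide hat marks an omitted factor:

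$$\Omega=dg_1\wedge\dots\wedge dg_q,\qquad 
\eta=\sum_{i=1}^q(-1)^{i-1}g_i\,dg_1\wedge\dots\wedge\widehat{dg_i}\wedge\dots\wedge dg_q .$$

The coefficients of $\Omega$ are the $q\times q$ minors of $G$. Those of $\eta$ are the $q\times q$ minors of the matrix $[\,g\;\,G\,]$ that contain its first column.

We assume the following.

* **(A)** $(Y_T,V_T):=(D\hat\theta_T,\,D\hat\Sigma_TD)\Rightarrow(Y,V)$, where $Y$ has a Lebesgue density and $V$ is almost surely positive definite. The matrix $V$ may be random.
* **(B)** The Taylor series of $\Omega$ at $0$ is not zero.

In the **standard case**, $g$ is polynomial, all $w_j=1$, $V$ is constant, and $\hat\Sigma_T=\hat V_T/\lambda^2$. This is the setting of [1], and (B) is then its Assumption 2.5.

**Orders and leading forms.** Give $x_j$ and $dx_j$ the weight $w_j$. For a function or form $\omega$, let $\nu(\omega)$ be the least weight of a term in its Taylor series, with $\nu(\omega)=\infty$ if the series is zero. The sum $\bar\omega$ of the terms of that weight is the *leading form* of $\omega$.

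For a $k$-covector $\omega=\sum_I\omega_I\,dx_I$, put

$$|\omega|_V^2=\sum_{I,J}\omega_I\omega_J\det V_{IJ},$$

where $V_{IJ}$ is the submatrix with rows $I$ and columns $J$. This is the Euclidean norm induced by $V$.

### Theorem 1 (exact rate and limit)

*Under (A) and (B), the number*

$$\kappa=\nu(\Omega)-\nu(\eta)$$

*is a nonnegative integer, $W_T$ is defined with probability tending to one, and*

$$\lambda_T^{-2\kappa}\,W_T\;\Rightarrow\;R(Y,V):=\frac{|\bar\eta(Y)|_V^2}{|\bar\Omega(Y)|_V^2}.$$

*Moreover, $0<R(Y,V)<\infty$ almost surely.*

In particular, the rate depends neither on $V$ nor on the law of $Y$.

Let $E=\sum_iu_i\,\partial/\partial u_i$ be the Euler operator on $\mathbb R[u_1,\dots,u_q]$. For polynomials in $u$, "homogeneous" refers to ordinary degree unless weights are specified.

### Theorem 2 (criterion for convergence)

*Under (A) and (B), $\nu(\Psi(g))<\infty$ for every nonzero polynomial $\Psi$, and*

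$$\kappa=\max_{\Psi\ne0,\ \Psi(0)=0}\big\{\nu(\Psi(g))-\nu((E\Psi)(g))\big\}.\tag{2}$$

*The following are equivalent.*

1. *$W_T$ converges in law to a finite random variable.*
2. *$\kappa=0$.*
3. *Every polynomial $\Psi$, with homogeneous components $\Psi_k$, satisfies $\nu(\Psi(g))=\min_k\nu(\Psi_k(g))$.*
4. *There are homogeneous polynomials $\Phi_1,\dots,\Phi_q$, of degrees $k_i\ge1$, such that the functions $h_i=\Phi_i(g)$ have algebraically independent leading forms.*

*When 4 holds, let $K=\operatorname{diag}(k_i)$ and let $\bar H$ be the Jacobian of $\bar h=(\bar h_1,\dots,\bar h_q)'$. Then*

$$W_T\Rightarrow \bar h(Y)'K\big[\bar H(Y)V\bar H(Y)'\big]^{-1}K\bar h(Y).\tag{3}$$

In the definition of CLDR, the rows of the limit matrix are the gradients of the leading forms of the components of $Sg$. So **CLDR is condition 4 with all $k_i=1$**, and statement (a) is the case $K=I$ of (3).

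### Theorem 3 (when CLDR is necessary)

*In the standard case, consider all systems of $q$ restrictions of degree at most $m$, in any number of variables. Failure of CLDR implies divergence for every such system if and only if*

$$q\le2,\qquad\text{or}\qquad m=1,\qquad\text{or}\qquad (q,m)=(3,2).$$

### Theorem 4 (sharp worst-case rate)

*In the standard case, let $p\ge q\ge2$ and $m\ge2$. The maximum of $\kappa$ over systems of $q$ restrictions of degree at most $m$ is exactly*

$$q(m-1)-1.$$

Theorem 5, on drifting parameters, is stated in Section 7.

## 3. Proof of Theorem 1

We use three standard facts.

* **(F1)** $\nu(d\omega)\ge\nu(\omega)$. If $f$ is a function of finite order with $f(0)=0$, then $\nu(df)=\nu(f)$, and $df$ has leading form $d\bar f$.
* **(F2)** $\nu(\omega_1\wedge\omega_2)\ge\nu(\omega_1)+\nu(\omega_2)$. For finite orders, equality holds exactly when $\bar\omega_1\wedge\bar\omega_2\ne0$, and this product is then the leading form. Equality always holds if one factor is a function.
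* **(F3)** (Jacobian criterion.) Real polynomials $f_1,\dots,f_q$ are algebraically independent if and only if $df_1\wedge\dots\wedge df_q\ne0$.

For $e\in\mathbb R^q$ and covectors $a=(a_1,\dots,a_q)$, write

$$[e,a]=\sum_i(-1)^{i-1}e_i\,a_1\wedge\dots\wedge\widehat{a_i}\wedge\dots\wedge a_q .$$

Thus $\eta=[g,dg]$.

**Lemma 1.** *If $H$ has linearly independent rows $a_1,\dots,a_q$ and $V$ is positive definite, then*

$$e'(HVH')^{-1}e=\frac{|[e,a]|_V^2}{|a_1\wedge\dots\wedge a_q|_V^2}.$$

*Proof.* Put $M=HVH'$. By the Cauchy–Binet formula, the denominator is $\det M$. By the same formula, the inner product of the wedge omitting $a_i$ with the wedge omitting $a_j$ is the minor of $M$ omitting row $i$ and column $j$. The numerator is therefore $e'\operatorname{adj}(M)e$. ∎

*Proof of Theorem 1.* Differentiating term by term gives $d\eta=q\,\Omega$. By (F1) and (B), $\nu(\eta)\le\nu(\Omega)<\infty$. So $\kappa$ is a nonnegative integer.

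Let $\delta(y)=D^{-1}y$. The map $g\circ\delta$ has Jacobian $(G\circ\delta)D^{-1}$, and its two associated forms are the pullbacks $\delta^*\Omega$ and $\delta^*\eta$. Since $\hat\Sigma_T=D^{-1}V_TD^{-1}$, Lemma 1 gives

$$\lambda^{-2\kappa}W_T=\frac{|\lambda^{\nu(\eta)}(\delta^*\eta)(Y_T)|_{V_T}^2}{|\lambda^{\nu(\Omega)}(\delta^*\Omega)(Y_T)|_{V_T}^2}\tag{4}$$

whenever the denominator is nonzero. This is exactly the event on which $W_T$ is defined.

Pullback by $\delta$ multiplies a term of weight $n$ by $\lambda^{-n}$. By Taylor's theorem,

$$\lambda^{\nu(\eta)}\delta^*\eta\to\bar\eta,\qquad \lambda^{\nu(\Omega)}\delta^*\Omega\to\bar\Omega,$$

uniformly on compact sets. By (A), the numerator and denominator of (4) converge jointly in law to $|\bar\eta(Y)|_V^2$ and $|\bar\Omega(Y)|_V^2$.

Both limits are almost surely positive, because a nonzero polynomial vanishes only on a Lebesgue null set. The continuous mapping theorem completes the proof. ∎

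**Example (mixed rates).** Take $g=(x,\,y+x^2)'$, $\lambda=\sqrt T$ and weights $(1,3)$, the rates of an intercept and a trend slope. Then $\Omega=dx\wedge dy$ has order $4$, while $\eta=x\,dy-y\,dx+x^2dx$ has order $3$. So $W_T$ has exact order $T$, although $G$ is invertible everywhere.

## 4. Proof of Theorem 2

Let $h=(h_1,\dots,h_q)$ be smooth, with $h(0)=0$ and $\nu(dh_1\wedge\dots\wedge dh_q)<\infty$. Define its *defect*

$$\Delta(h)=\nu(dh_1\wedge\dots\wedge dh_q)-\sum_i\nu(h_i).$$

By (F1)–(F3), this is a nonnegative integer. It vanishes exactly when $\bar h_1,\dots,\bar h_q$ are algebraically independent.

The defect is the local analogue of Vénéreau's "parachute" [12]. The use of Jacobians to control cancellation between leading forms comes from Shestakov and Umirbaev [10] and Kuroda [11]. We prove the version we need.

**Lemma 2.** *There is a polynomial map $\Phi:\mathbb R^q\to\mathbb R^q$ with $\Phi(0)=0$ and $\Delta(\Phi(g))=0$. It is obtained in at most $\Delta(g)$ elimination steps.*

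*Proof.* Start with $h=g$. Suppose that $\Delta(h)>0$, and give $u_i$ the weight $n_i=\nu(h_i)$.

The weighted homogeneous components of a polynomial relation among the $\bar h_i$ are again relations. Choose a nonzero weighted homogeneous $P$ with $P(\bar h)=0$, of least possible weight $N$. Then $P(0)=0$ and $\nu(P(h))\ge N+1$.

Choose $j$ with $\partial_jP\ne0$. This derivative has weight $N-n_j<N$, so $(\partial_jP)(\bar h)\neq0$ by minimality. Hence $\nu((\partial_jP)(h))=N-n_j$.

Now replace $h_j$ by $P(h)$. This multiplies $dh_1\wedge\dots\wedge dh_q$ by $(\partial_jP)(h)$, which raises its order by exactly $N-n_j$. It raises $\sum_i\nu(h_i)$ by at least $N+1-n_j$. So the defect drops by at least one, and the process terminates. ∎

*Proof of Theorem 2.*

**Finiteness.** Suppose that $\Psi\neq0$ has least degree among the polynomials for which $\Psi(g)$ has zero Taylor series. Then $\Psi$ is not constant, so some $\partial_j\Psi\ne0$. Wedging $d(\Psi(g))$ with the $dg_i$, $i\ne j$, shows that $(\partial_j\Psi)(g)\,\Omega$ has zero Taylor series. By (B), so does $(\partial_j\Psi)(g)$. This contradicts minimality.

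**Lower bound on $\kappa$.** The definition of $\eta$ gives $dg_i\wedge\eta=g_i\Omega$. By the chain rule,

$$d(\Psi(g))\wedge\eta=(E\Psi)(g)\,\Omega .$$

For $\Psi\ne0$ with $\Psi(0)=0$, taking orders gives

$$\nu(\Psi(g))-\nu((E\Psi)(g))\le\kappa.\tag{5}$$

**Upper bound on $\kappa$.** Let $\Phi$ be any polynomial map with $\Phi(0)=0$ such that $h=\Phi(g)$ has algebraically independent leading forms. One exists by Lemma 2. Let $M$ be the Jacobian matrix of $\Phi$ evaluated at $g$, and put

$$J=\det M,\qquad n_i=\nu(h_i),\qquad e_i=(E\Phi_i)(g).$$

Then $dh=M\,dg$ and $e=Mg$. The expression $[e,a]$ is multilinear and alternating in the $q$ pairs $(e_i,a_i)$. Therefore

$$dh_1\wedge\dots\wedge dh_q=J\,\Omega,\qquad [e,dh]=J\,\eta.\tag{6}$$

The first form has order exactly $\sum_in_i$, so $\nu(J)<\infty$. The second has order at least $\min_i\{\nu(e_i)+\sum_{j\ne i}n_j\}$. Subtracting gives $\kappa\le\max_i\{n_i-\nu(e_i)\}$. Together with (5), this yields

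$$\kappa=\max_{1\le i\le q}\big\{\nu(\Phi_i(g))-\nu((E\Phi_i)(g))\big\},\tag{7}$$

and proves (2).

**1 ⇔ 2.** This follows from Theorem 1, since $0<R(Y,V)<\infty$ almost surely.

**2 ⇒ 3.** By (5), $\nu((E\Psi)(g))\ge\nu(\Psi(g))$ for every $\Psi$. The cases $\Psi=0$ and $\Psi(0)\ne0$ are trivial.

Since $E\Psi_k=k\Psi_k$, Lagrange interpolation expresses each $\Psi_k$ as a linear combination of $\Psi,E\Psi,E^2\Psi,\dots$. Hence $\nu(\Psi_k(g))\ge\nu(\Psi(g))$ for all $k$. The inequality $\nu(\Psi(g))\ge\min_k\nu(\Psi_k(g))$ always holds.

**3 ⇒ 4.** Take $\Phi$ from Lemma 2, put $h=\Phi(g)$, and let $\Phi_{ik}$ be the homogeneous components of $\Phi_i$. By 3, $\bar h_i$ is the sum of the leading forms of those $\Phi_{ik}(g)$ that have order $\nu(h_i)$.

Expand the nonzero form $d\bar h_1\wedge\dots\wedge d\bar h_q$ multilinearly. Some term is nonzero. That term selects one homogeneous component of each $\Phi_i$, and these components satisfy 4 by (F3).

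**4 ⇒ 2, and formula (3).** Here $e=Kh$, so (7) gives $\kappa=0$. Both forms in (6) then have order $\sum_in_i$. Their parts of that weight are

$$\bar J\,\bar\Omega=d\bar h_1\wedge\dots\wedge d\bar h_q,\qquad \bar J\,\bar\eta=[K\bar h,d\bar h].$$

Since $\bar J(Y)\ne0$ almost surely, Lemma 1 identifies $R(Y,V)$ with the right side of (3). ∎

**Examples (standard case).**

(i) For system (1), take $\Phi=(u_1,\,u_2,\,u_1u_3-u_2^2)$. Then $h=(x^2,\,xy,\,x^2z^3)$, so condition 4 holds.

(ii) Consider at the origin the multilinear system

$$(a_1b_1,\;a_1b_2,\;a_2b_1,\;a_2b_2+c_1c_2c_3).$$

These are the effects of two treatments on two outcomes through a shared mediator, with one additional path of length three. The leading forms are linearly independent but algebraically dependent, so CLDR fails (see Section 5). Condition 4 holds with $\Phi=(u_1,u_2,u_3,\,u_1u_4-u_2u_3)$, so $W_T$ converges.

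(iii) After translation, the divergent example of [2] is $g=(xy,\,x(1+w),\,y(1+z))'$. Take $\Phi=(u_2,\,u_3,\,u_2u_3-u_1)$. The leading forms $x$, $y$ and $xy(w+z)$ are algebraically independent, and $(E\Phi_3)(g)$ has order $2$. By (7), $\kappa=1$, for every positive definite $V$.

## 5. Proof of Theorem 3

Replacing $g$ by $Sg$, with $S$ constant and nonsingular, changes neither $W_T$, $\kappa$, CLDR, nor the degree bound. Call $g$ *reduced* if $\bar g_1,\dots,\bar g_q$ are linearly independent.

Every system can be made reduced in this way. A linear relation among the leading forms gives one among leading forms of equal order. Replacing one of the components involved by the corresponding combination raises its order and leaves $\nu(\Omega)$ unchanged. The process stops because $\sum_i\nu(g_i)\le\nu(\Omega)$.

For a reduced system, the leading form of any nonzero linear combination of the $g_i$ lies in the span of the $\bar g_i$. By (F3), a reduced system therefore satisfies CLDR exactly when the $\bar g_i$ are algebraically independent.

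**The cases where CLDR is necessary.** If $m=1$, CLDR always holds. For the other cases, suppose that $g$ is reduced, that $\kappa=0$, and that CLDR fails. We derive a contradiction.

Give $u_i$ the weight $n_i=\nu(g_i)$. Let $P\ne0$ be a weighted homogeneous relation among the $\bar g_i$, of weight $N$. Then $\nu(P(g))>N$. By condition 3 of Theorem 2, each ordinary homogeneous component $P_k$ also has $\nu(P_k(g))>N$, so $P_k(\bar g)=0$. We may therefore assume that $P$ is homogeneous in both gradings.

A nonzero homogeneous polynomial in two variables cannot vanish on two linearly independent real polynomials. Otherwise one of its linear factors over $\mathbb C$ would vanish on them, and taking real and imaginary parts would give a linear dependence. This settles $q=2$. For $q=1$, $P$ is a monomial and cannot vanish on $\bar g_1$.

Now let $(q,m)=(3,2)$, so that each $n_i\in\{1,2\}$.

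* If all $n_i=1$, the $\bar g_i$ are linearly independent linear forms. They satisfy no relation.
* If all $n_i=2$, then $\bar g=g$. By (B) and (F3), there is no relation.
* Otherwise, relabel so that $n_1=n_2\ne n_3$. The two gradings then determine the exponent of $u_3$ in every monomial of $P$. So $P=u_3^jP_0(u_1,u_2)$ with $P_0$ homogeneous, and $P_0(\bar g_1,\bar g_2)=0$. We have just excluded this.

In all these cases, failure of CLDR thus forces $\kappa\ge1$. Theorem 1 then gives $W_T\to\infty$ in probability.

**The remaining cases.** System (1) is a counterexample with $q=3$ and degree $3$. For $q=4$ and degree $2$, take

$$g(x_1,x_2,y,z)=(x_1+z^2,\;x_2,\;x_1y,\;x_2y)'.$$

This system is reduced. Its four leading forms involve only three variables, so CLDR fails. However, $\det G=\pm2x_2yz$ and $G^{-1}g=(x_1,\,x_2,\,0,\,z/2)'$ is linear, so $W_T$ converges.

To increase $q$ in either example, add a new variable $t$ and the restriction $t=0$. The leading forms remain linearly independent and algebraically dependent, and $G^{-1}g$ remains linear. This covers all remaining pairs $(q,m)$. ∎

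## 6. Proof of Theorem 4

**Upper bound.** We may assume that $g$ is reduced. If every $\nu(g_i)=1$, then CLDR holds and $\kappa=0$. Otherwise,

$$\nu(\eta)\ge\sum_i\nu(g_i)\ge q+1 .$$

Every term of $\Omega$ has weight at most $qm$. Hence $\kappa\le qm-q-1$.

**Sharpness.** Truncate the series of $\sqrt{1+t}$ and reverse it:

$$s(t)=\sum_{j=0}^{m-1}\binom{1/2}{j}t^j,\qquad A(y)=y^{m-1}s(1/y).$$

The polynomial $A$ has degree $m-1$, and $a:=A(0)=\binom{1/2}{m-1}\ne0$. Since $s(t)^2=1+t+O(t^m)$, we can write

$$A^2=B+C,\qquad C(y)=y^{2m-3}(1+y),\qquad \deg B\le m-2,\qquad B(0)=a^2.$$

In the $q$ variables $x,y_1,\dots,y_{q-1}$, define

$$g_1=xA(y_1),\qquad g_2=x^2B(y_1),\qquad g_{i+2}=y_i+y_{i+1}^m\quad(1\le i\le q-2).$$

All degrees are at most $m$. If $p>q$, the other variables do not appear.

Since $g_2=g_1^2-x^2C(y_1)$,

$$dg_1\wedge dg_2=-x^2\Big(A\frac{dC}{dy}-2C\frac{dA}{dy}\Big)(y_1)\;dx\wedge dy_1 .$$

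Its leading form is $-(2m-3)a\,x^2y_1^{2m-4}\,dx\wedge dy_1$, of weight $2m$. Wedging successively with $dg_3,\dots,dg_q$ contributes the factors $my_{i+1}^{m-1}dy_{i+1}$, each of weight $m$. Thus (B) holds and $\nu(\Omega)=qm$.

The leading forms of the $g_i$ are $ax,\ a^2x^2,\ y_1,\dots,y_{q-2}$. Their orders sum to $q+1$. The part of $\eta$ of weight $q+1$ is

$$[\bar g,d\bar g]=a^3x^2\,dx\wedge dy_1\wedge\dots\wedge dy_{q-2}\ne0 .$$

So $\nu(\eta)=q+1$ and $\kappa=q(m-1)-1$. ∎

Two cubic restrictions, or three quadratic ones, can therefore have $\kappa\ge2$. No deterministic correction of the critical value can repair the test in that situation.

**Corollary.** *In the standard case, suppose that $\kappa\ge2$ at some null point. Let $c_T$ be deterministic critical values with $\limsup\Pr(W_T>c_T)<1$ at that point. Then the power tends to zero at every fixed alternative where $G$ has rank $q$, $\hat\theta_T$ is consistent, and $\hat V_T$ has a positive definite limit.*

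*Proof.* Since $R>0$ almost surely, Theorem 1 forces $\liminf c_T/\lambda^{2\kappa}>0$. At such an alternative, $W_T=O_p(\lambda^2)$. ∎

## 7. Drifting parameters and a valid test

We remain in the standard case, but no longer place the null point at the origin.

Convergence at every null point does not imply that any fixed critical value is valid. Consider

$$g=(x,\;x^2z^2+y^2z^4+y^4)'.$$

The null set is $\{(0,0,\zeta):\zeta\in\mathbb R\}$. The leading forms are $(x,\ \zeta^2x^2+\zeta^4y^2)$ if $\zeta\ne0$, and $(x,\ x^2z^2+y^4)$ if $\zeta=0$. So CLDR holds at every null point. For $\zeta\neq0$ and $V=I$, formula (3) gives

$$W_T\Rightarrow Y_1^2+\frac{(\zeta^2Y_2^2-Y_1^2)^2}{4\zeta^4Y_2^2}.$$

For standard Gaussian $Y$, this tends to infinity almost surely as $\zeta\to0$. Every fixed critical value therefore has asymptotic size one. The example also shows that the $\chi_p^2$ bound of [1, Theorem 5.1] fails for several restrictions.

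For any $\theta$, let $\eta_{\theta,\lambda}$ and $\Omega_{\theta,\lambda}$ be the two forms associated with the polynomial map $y\mapsto g(\theta+y/\lambda)$. Both are nonzero. With $\|\cdot\|$ the Euclidean norm of the coefficient vector, put

$$\rho(\theta,\lambda)=\|\eta_{\theta,\lambda}\|\big/\|\Omega_{\theta,\lambda}\|.$$

To define a test, assume as in [1] that $Y=V^{1/2}Z$, where $Z$ has a known absolutely continuous law. Write

$$Q_\lambda(\theta,U)=\lambda^2g(\theta)'[G(\theta)UG(\theta)']^{-1}g(\theta).$$

Fix $\alpha\in(0,1)$ and $\varepsilon>0$, and choose $r_T\to0$ with $\lambda_Tr_T\to\infty$. Let $c_\lambda(\theta,U)$ be the lower $(1-\alpha)$-quantile of $Q_\lambda(\theta+U^{1/2}Z/\lambda,\,U)$, and let

$$N_T=\{\theta:\ g(\theta)=0,\ |\theta-\hat\theta_T|<r_T\}.$$

Reject the null if $N_T$ is empty, or if

$$W_T>(1+\varepsilon)\sup_{\theta\in N_T}c_\lambda(\theta,\hat V_T).\tag{8}$$

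Maximizing over a set estimate is the device of Berger and Boos [13] and Dufour [14]. What needs proof is that it remains valid when $W_T$ diverges at an unknown rate.

### Theorem 5 (drifting null sequences)

*Let $\theta_T$ be any sequence of null points such that $\lambda_T(\hat\theta_T-\theta_T)\Rightarrow Y$ and $\hat V_T\to_pV$. Put $\rho_T=\rho(\theta_T,\lambda_T)$.*

1. *Every subsequence has a further subsequence along which*
$$W_T/\rho_T^2\Rightarrow R_*=|\eta_*(Y)|_V^2\big/|\Omega_*(Y)|_V^2$$
*for some nonzero polynomial forms $\eta_*$ and $\Omega_*$. In particular, $W_T$ is tight if and only if $\rho_T$ is bounded. For $q=1$, it is always tight.*
2. *The test satisfies $\limsup\Pr(\text{reject})\le\alpha$ along every such sequence.*

*The test is also consistent against every fixed alternative at which $\hat\theta_T$ is consistent.*

*Proof.* **Part 1.** Normalize $\eta_{\theta_T,\lambda}$ and $\Omega_{\theta_T,\lambda}$ to have coefficient norm one. Their degrees are bounded, so they lie in compact sets. Along a subsequence they converge to nonzero forms $\eta_*$ and $\Omega_*$.

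By Lemma 1, $W_T/\rho_T^2$ is the ratio of the squared $\hat V_T$-norms of the normalized forms, evaluated at $\lambda(\hat\theta_T-\theta_T)$. Convergence follows as in Theorem 1, and $0<R_*<\infty$ almost surely. This gives the tightness criterion.

If $q=1$, then $\eta_{\theta_T,\lambda}$ is a polynomial $f$ without constant term, and $\Omega_{\theta_T,\lambda}=df$. Since $\|df\|\ge\|f\|$, we have $\rho_T\le1$.

**Part 2.** It suffices to argue along a subsequence as in part 1. Let $c_*>0$ be the lower $(1-\alpha)$-quantile of $R_*$. For any deterministic $U_T\to V$, the argument of part 1 gives

$$\rho_T^{-2}\,Q_\lambda(\theta_T+U_T^{1/2}Z/\lambda,\,U_T)\Rightarrow R_* .$$

For $c<c_*$ we have $\Pr(R_*\le c)<1-\alpha$. The portmanteau theorem therefore gives $\liminf\rho_T^{-2}c_\lambda(\theta_T,U_T)\ge c_*$.

This holds for every sequence $U_T\to V$, and $\hat V_T\to_pV$. Hence, with probability tending to one,

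$$(1+\varepsilon)\,c_\lambda(\theta_T,\hat V_T)\ge(1+\varepsilon/2)\,c_*\rho_T^2 .$$

Also $\theta_T\in N_T$ with probability tending to one, because $\lambda_Tr_T\to\infty$. A second application of the portmanteau theorem gives

$$\limsup\Pr(\text{reject})\le\Pr\big(R_*\ge(1+\varepsilon/2)c_*\big)\le\Pr(R_*>c_*)\le\alpha .$$

Finally, a fixed alternative has positive distance from the closed null set. So $N_T$ is empty with probability tending to one. ∎
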